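# The isomorphism problem for Golomb spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Lebowitz-Lockard and Pollack asked whether two non-isomorphic Dedekind domains with infinitely many maximal ideals can have homeomorphic Golomb spaces. We show that they can: one space is the Golomb space of continuum many subrings of $\mathbb Q$, and of principal ideal domains of every characteristic. In the opposite direction, every homeomorphism between the Golomb spaces of infinite finitely generated domains is a unit multiple of a ring isomorphism. The same holds for coordinate rings of affine varieties of dimension at least two over perfect fields. In particular, a number field is determined by the Golomb space of its ring of integers.

## 1. Introduction

Let $A$ be an integral domain that is not a field. For $X\subseteq A$ write $X^\bullet=X\setminus\{0\}$. The *Golomb space* $G(A)$ is the set $A^\bullet$ with the topology in which the basic neighbourhoods of $x$ are the sets $(x+I)^\bullet$, where $I$ is a nonzero ideal with $xA+I=A$. Ring isomorphisms and multiplications by units induce homeomorphisms.

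Clark, Lebowitz-Lockard and Pollack [CLP, §3] raised the following problem; see also the introductions of [S1, S2, S3].

> **Isomorphism problem.** Can two non-isomorphic Dedekind domains with infinitely many maximal ideals (more generally, two non-isomorphic domains with zero Jacobson radical) have homeomorphic Golomb spaces?

A companion question [S3, §1] asks whether such a space can have self-homeomorphisms other than unit multiples of ring automorphisms.

### Previous results

- For such Dedekind domains, homeomorphisms preserve units, so the number of units is an invariant [CLP, Theorem 13].
- Spirito proved that the only self-homeomorphisms of $G(\mathbb Z)$ are $\pm\mathrm{id}$, and that $G(\mathbb Z)$ is not homeomorphic to the Golomb space of any other Dedekind domain contained in $\overline{\mathbb Q}$ [S1, Theorems 7.7 and 7.8].
- He also proved that $G(k[X])\cong G(k'[X])$ implies $k\cong k'$ when $k$ is algebraic over a finite field. He answered the companion question negatively for $k[X]$ when $k$ is infinite of positive characteristic and the irreducible polynomials are dense [S2, S3].
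- On the positive integers, the Golomb and Kirch topologies are rigid [BSpT, BStT]. Meng [Me] extended this to a family of topologies interpolating between them.

Mandal and Sarkar [MS] recently solved the analogous problem for the coarser, non-Hausdorff Macías topology on Dedekind domains. For the Golomb topology, to our knowledge, no counterexample was known, and the problem was open even for rings of integers of number fields.

### New results

Let $V(x)$ denote the set of maximal ideals containing $x$. Say that *units lift* in $A$ if $A^\times\to(A/I)^\times$ is surjective for every nonzero ideal $I$.

**Theorem A.** *Let $A,A'$ be countable Dedekind domains with infinitely many maximal ideals and torsion class groups, in which units lift. For every bijection $\sigma:\operatorname{Max}A\to\operatorname{Max}A'$ there is a homeomorphism $h:G(A)\to G(A')$ with $V(h(x))=\sigma(V(x))$ for all $x$.*

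*These domains include continuum many pairwise non-isomorphic subrings of $\mathbb Q$, and principal ideal domains of every characteristic.*

This answers both questions affirmatively. For the standard rings of number theory and algebraic geometry, the answers are negative.

Call a domain *admissible* if it is Noetherian and Jacobson, and its maximal ideals either all have height $1$ or all have height at least $2$. Dedekind domains with infinitely many maximal ideals are admissible. So are all domains, other than fields, that are finitely generated over $\mathbb Z$ or over a field.

**Theorem B.** *Let $R$ be a domain of one of the following types:*

- **(a)** *$R$ is infinite and finitely generated as a ring;*
- **(b)** *$R$ is finitely generated over a perfect field $k$, and $\dim R\ge2$;*
- **(c)** *$R$ is finitely generated over $k=\mathbb Q$, and $\dim R=1$.*

*Let $A$ be any admissible domain. Then every homeomorphism $G(A)\to G(R)$ has the form $x\mapsto u\varphi(x)$, where $u\in R^\times$ and $\varphi:A\to R$ is a ring isomorphism. In particular,*
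$$\operatorname{Homeo}(G(R))\cong R^\times\rtimes\operatorname{Aut}(R).$$

Thus every ring of $S$-integers of a global field is determined by its Golomb space among all Dedekind domains with infinitely many maximal ideals. Even for $\mathbb Z$ this strengthens [S1]. The theorem also covers non-maximal orders, $\mathbb F_q[X]$, $\mathbb Z[X]$, $\mathbb Q[X]$ and $\mathbb C[X,Y]$. It does not cover curves over general fields, such as $R=\mathbb C[X]$.

### Method

The main idea comes from Meng's proof that homeomorphisms conjugate power maps to power maps [Me, §4], which extends an argument of [BMT]. One finds a multiplicative relation at prime elements, spreads it using Dirichlet's theorem and a local–global principle, and uses connectedness to make its exponents and unit factor constant.

We turn this into a general criterion for a map to be a monomial (Proposition 4.3) and apply it twice. Applied to a conjugate of $x\mapsto ax$, it gives multiplicativity. Applied to a map built from $x\mapsto x+1$, it gives additivity.

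Section 3 adapts the filters of neighbourhood closures used in [BStT, Me]. Conjugation of multiplication by a unit, and the use of $p$-th powers in Step 3 of Section 5, appear in [S3]. For global fields, recovering addition from multiplication and principal units goes back to Uchida and Hoshi (see [C+, §7]); we do not use their results. Theorem A is a back-and-forth construction, in the spirit of [Me, §5] and of Sierpiński's characterization of the rationals.

## 2. Proof of Theorem A

For $\mathfrak m\in\operatorname{Max}A$, let $X_{\mathfrak m}=A\setminus\mathfrak m$ and $X'_{\mathfrak m}=A'\setminus\sigma(\mathfrak m)$, with the $\mathfrak m$-adic and $\sigma(\mathfrak m)$-adic topologies. These are Hausdorff spaces without isolated points, and each has a countable base of clopen cosets. By factorization of ideals, the open subsets of the spaces $X_{\mathfrak m}$ generate the topology of $G(A)$. The same holds for $A'$.

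A *condition* consists of the following data:

1. a bijection $f$ between finite subsets of $A^\bullet$ and $A'^\bullet$, with $V(f(x))=\sigma(V(x))$;
2. for every $\mathfrak m$, partitions of $X_{\mathfrak m}$ and $X'_{\mathfrak m}$ into finitely many nonempty clopen *cells*, and a bijection $\theta_{\mathfrak m}$ between the two sets of cells.

We require that all but finitely many partitions have one cell. We also require $f(x)\in\theta_{\mathfrak m}(U)$ whenever $x\in\operatorname{dom}f$ lies in a cell $U$ of $X_{\mathfrak m}$. A condition can be extended in two ways.

*Adding a point.* Let $x\in A^\bullet\setminus\operatorname{dom}f$. Since the class group is torsion, some $x_0\in A'^\bullet$ has $V(x_0)=\sigma(V(x))$. Consider the finitely many $\mathfrak m\notin V(x)$ whose partition has more than one cell. For each, choose a coset of a power of $\sigma(\mathfrak m)$ inside $\theta_{\mathfrak m}(U)$, where $U$ is the cell containing $x$. At one further maximal ideal $\mathfrak n\not\ni x_0$ of $A'$, choose an invertible residue class modulo a power of $\mathfrak n$ that misses the finite range of $f$.

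By the Chinese remainder theorem and lifting of units, there is $u\in A'^\times$ such that $ux_0$ lies in all the chosen cosets. Setting $f(x)=ux_0$ gives a condition.

*Splitting cells.* Let $E\subseteq X_{\mathfrak m}$ be clopen. Replace every cell $U$ that meets both $E$ and its complement by $U_1=U\cap E$ and $U_2=U\setminus E$. The sets $f(U_i\cap\operatorname{dom}f)$, for $i=1,2$, are disjoint finite subsets of the infinite set $\theta_{\mathfrak m}(U)$. So we can split $\theta_{\mathfrak m}(U)$ into two nonempty clopen sets containing them respectively. Match these with $U_1$ and $U_2$. In the resulting condition, $E$ is a union of cells.

Both operations are also available with $A$ and $A'$ interchanged. Start with the empty map and trivial partitions. Perform a sequence of operations that treats every point and every basic clopen coset on both sides. The union of the maps $f$ is a bijection $h:A^\bullet\to A'^\bullet$ with $V(h(x))=\sigma(V(x))$.

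For every cell $U$ at any stage, $h(U)\subseteq\theta_{\mathfrak m}(U)$. Equality holds because $h(X_{\mathfrak m})=X'_{\mathfrak m}$ and the cells form partitions. Every basic clopen coset, on either side, is a union of cells at some stage. Hence $h$ and $h^{-1}$ are open, and $h$ is a homeomorphism.

It remains to give the examples. Let $T$ be a set of primes that meets every arithmetic progression $a+n\mathbb Z$ with $\gcd(a,n)=1$, $n\ge1$, and that omits infinitely many primes. By Dirichlet's theorem we can construct an arbitrarily sparse such set, by choosing one large prime from each progression. Enlarging it gives continuum many choices of $T$.

The ring $\mathbb Z[1/p:p\in T]$ is a principal ideal domain with infinitely many maximal ideals. Its proper quotients are rings $\mathbb Z/n\mathbb Z$, and each of their units is represented by an element of $T$. So units lift. Different sets $T$ give non-isomorphic rings, since $T$ is the set of invertible rational primes. The same construction works in $\mathbb F_p[X]$, using Kornblum's analogue of Dirichlet's theorem. ∎

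## 3. The topology determines radicals of principal ideals

Throughout this section $A$ is admissible. We omit the bullet from basic open sets, and bars denote closure in $G(A)$.

The space $G(A)$ is Hausdorff: distinct points $x,y$ are separated modulo any maximal ideal not containing $xy(x-y)$. Each $\mathfrak m^\bullet$, with $\mathfrak m$ maximal, is closed. Multiplication by any nonzero element is continuous.

A point $z\in A^\bullet$ lies in the closure of a basic open set $x+I$ if and only if $z-x\in I+J$ for every nonzero ideal $J$ comaximal with $z$. This has two consequences.

**(C1)** If $z^n(z-x)\in I$ for some $n$, then $z\in\overline{x+I}$. In particular, $(\sqrt I)^\bullet\subseteq\overline{x+I}$.

**(C2)** If $z\in\overline{x+I}$ and $\mathfrak p$ is a prime ideal with $z\notin\mathfrak p$, then $z-x\in IA_{\mathfrak p}$.

For (C1), note that $z$ is invertible modulo $I+J$. For (C2), choose a maximal ideal $\mathfrak m\supseteq\mathfrak p$ with $z\notin\mathfrak m$. Take $J=\mathfrak m^N$ for all $N$ and apply Krull's intersection theorem.

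We also use *coset avoidance* [Ka, Theorem 124]: if the ideal $wA+J$ is contained in none of finitely many given prime ideals, then some element of $w+J$ lies in none of them.

Put $\rho(x)=(\sqrt{xA})^\bullet$, so that $y\in\rho(x)$ if and only if $V(x)\subseteq V(y)$. For distinct $x,x'\in A^\bullet$, let $[x,x']$ be the set of $y\in A^\bullet$ with the following purely topological property:

> for every neighbourhood $W$ of $y$ there are neighbourhoods $U$ of $x$ and $U'$ of $x'$ with $\overline U\cap\overline{U'}\subseteq\overline W$.

Clearly $x,x'\in[x,x']$.

**Lemma 3.1.**

1. $\rho(xx')\subseteq[x,x']\subseteq\sqrt{xA+x'A}$.
2. *If $\dim A=1$, then $[x,x']=\rho(xx')\cup\{x,x'\}$.*
3. *If $\dim A\ge2$, then $\rho(x)\subseteq[x,x']$.*

*Proof.* (1) Let $y\in\rho(xx')$ and $W=y+I$. Every minimal prime $\mathfrak p$ of $I$ is comaximal with $x$ and with $x'$. Choose $N$ such that $x-x'\notin\mathfrak p^NA_{\mathfrak p}$ for all these primes, and put $J=\prod\mathfrak p^N$. By (C2) and (C1),
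$$\overline{x+J}\cap\overline{x'+J}\subseteq(\sqrt I)^\bullet\subseteq\overline W.$$

For the second inclusion, suppose that a maximal ideal $\mathfrak m$ contains $x,x'$ but not $y$. Choose $\pi\in\mathfrak m\setminus\mathfrak m^2$. For any basic neighbourhoods $x+I$ and $x'+J$, we have $IJ\not\subseteq\mathfrak m$. So some $z\in IJ$ satisfies $z\equiv y+\pi\pmod{\mathfrak m^2}$. It lies in the closures of both neighbourhoods by (C1), but not in $\overline{y+\mathfrak m^2}$ by (C2). Thus $y\notin[x,x']$.

(2) Let $y\notin\rho(xx')\cup\{x,x'\}$. By symmetry, we may assume that some maximal ideal $\mathfrak m$ contains $x'$ but not $y$. By (1), we may also assume $x\notin\mathfrak m$. Choose $N$ with $x-y\notin\mathfrak m^N$.

Let $x+I$ and $x'+J$ be basic neighbourhoods, so that $J\not\subseteq\mathfrak m$. Since $\dim A=1$, we can write $I=I_1I_2$, where $I_1$ contains a power of $\mathfrak m$ and $I_2\not\subseteq\mathfrak m$. Choose $z\in I_2J$ with $z\equiv x\pmod{I_1\mathfrak m^N}$. Then $z(z-x)\in I$ and $z\in J$, so $z$ lies in both closures. But $z\notin\overline{y+\mathfrak m^N}$ by (C2). Thus $y\notin[x,x']$.

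(3) Let $y\in\rho(x)$ and $W=y+I$, so that $I$ is comaximal with $x$. By (C1), it suffices to find, for each minimal prime $\mathfrak p$ of $I$, neighbourhoods with $\overline U\cap\overline{U'}\subseteq\mathfrak p$.

Choose a maximal ideal $\mathfrak m\supseteq\mathfrak p$ and an element $w_0\in\mathfrak m\cap(1+xA)$. Then $w_0A+x\mathfrak m=\mathfrak m$, which has height at least $2$. By coset avoidance, some nonzero $w\in w_0+x\mathfrak m$ lies in no minimal prime of $x'A$. Let $\mathfrak q\subseteq\mathfrak m$ be a minimal prime of $wA$. It is comaximal with $x$. It has height one, so $x'\notin\mathfrak q$.

Choose a maximal ideal $\mathfrak m'\supseteq\mathfrak q$ with $x'\notin\mathfrak m'$, and choose $N$ with $x-x'\notin\mathfrak m'^N$. Put
$$U=x+\mathfrak p\mathfrak q\mathfrak m'^N,\qquad U'=x'+\mathfrak m'^N.$$
Let $z\in\overline U\cap\overline{U'}$. By (C2), $z\in\mathfrak m'$. If $z\notin\mathfrak q$, then (C2) gives $z-x\in\mathfrak q$, so $x\in\mathfrak m'$, which is false. Hence $z\in\mathfrak q\subseteq\mathfrak m$. The same argument with $\mathfrak p\subseteq\mathfrak m$ gives $z\in\mathfrak p$. ∎

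**Proposition 3.2.** *Every homeomorphism $h$ between Golomb spaces of admissible domains satisfies $h(\rho(x))=\rho(h(x))$.*

*Proof.* We describe $\rho(x)$ topologically. Put $\lambda(x)=\bigcap_{x'\ne x}[x,x']$.

Suppose $\dim A\ge2$. Then $\lambda(x)\supseteq\rho(x)$ by Lemma 3.1(3). Equality is trivial if $x$ is a unit, and otherwise follows from $[x,x^2]\subseteq\rho(x)$. In particular, $\lambda(x)$ is infinite.

Suppose $\dim A=1$. Given $y\ne x$, choose a nonzero $x'\neq x$ in a maximal ideal not containing $y$. Lemma 3.1(2) shows $y\notin[x,x']$. So $\lambda(x)=\{x\}$, and the topology distinguishes the two cases.

Still in dimension one, put $\mu(x)=\bigcup_{x'\ne x}([x,x']\setminus\{x'\})$. This set lies in the closed set $\rho(x)$. It contains every nonunit $y\in\rho(x)$: take for $x'$ a power of $y$ different from $x$ and $y$. If $x$ is a nonunit, it follows that $\mu(x)=\rho(x)$. If $x$ is a unit, then $\mu(x)$ contains all nonzero nonunits, and these are dense by the Chinese remainder theorem. In both cases $\rho(x)=\overline{\mu(x)}$. ∎

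## 4. A criterion for a map to be a monomial

Fix $R$ as in Theorem B, with fraction field $K$. In case (a), let $C$ be the finite group of roots of unity in $K$. In cases (b) and (c), let $C$ be the multiplicative group of the algebraic closure of $k$ in $K$.

We use the following known facts.

**(F1)** The normalization of $R$ is finite over $R$. If $B=R[1/b]$ is normal, then $C\subseteq B^\times$, and $B^\times/C$ is free abelian of finite rank [La, Chapter 2, §7].

**(F2)** A finitely generated domain over an infinite field $F$, with separably generated fraction field, is finite over a polynomial subring $F[x_1,\dots,x_n]$ for which the extension of fraction fields is separable [ZS, Chapter V, Theorem 8].

**(F3)** Let $O$ be $\mathbb Z$, $\mathbb Q$ or $k[t]$, and let $n\ge1$. Let $g\in O[x_1,\dots,x_n][T]$ be irreducible and of positive degree in $T$. Then $g(M)$ is irreducible in $O[x_1,\dots,x_n]$ for some polynomials $M\in O[x_1,\dots,x_n]$ of arbitrarily large degree in the $x_i$ [BDN, Theorem 1.1].

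**(F4)** Let $B$ be an infinite, normal, finitely generated domain. Every conjugacy class in the group of a connected finite étale Galois cover of $\operatorname{Spec}B$ is the Frobenius class of a maximal ideal [Se, Theorem 7].

We also use the classical fact that every ray class of a ring of $S$-integers of a global field contains infinitely many prime ideals.

**Lemma 4.1 (density of primes).** *There is $a\in R^\bullet$ such that, for every nonzero multiple $b$ of $a$, the ring $R[1/b]$ is normal and the elements of $R$ that are prime in $R[1/b]$ are dense in $G(R)$.*

*Proof.* Every nonempty open set contains a basic set $y_0+fR$ with $f\ne0$ and $y_0R+fR=R$. We find a prime element in this set.

*Case 1: $R$ is of type (a) and dimension one.* Its normalization $\widetilde R$ is a ring of $S$-integers of a global field. Choose $a\in R^\bullet$ with $a\widetilde R\subseteq R$. Write $y_0\widetilde R=\mathfrak d\mathfrak e$, where all prime factors of $\mathfrak d$ contain $a$, and $\mathfrak e$ is prime to $a$. Then $\mathfrak e$ is prime to $af$.

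The ray class of $\mathfrak e$ modulo $af$ contains a prime $\mathfrak p\not\ni b$. Thus $\mathfrak p=\tau\mathfrak e$, where $\tau\in K^\times$ is congruent to $1$ modulo $af$ at every prime dividing $af$. The element $y=\tau y_0$ generates $\mathfrak d\mathfrak p$, and $y-y_0\in af\widetilde R\subseteq fR$. It is prime in $\widetilde R[1/b]=R[1/b]$.

*Case 2: all other $R$.* Take $O=\mathbb Z$ for type (a) in characteristic zero, and $O=\mathbb Q$ for type (c). The remaining rings are of type (b). For these take $O=k[t]$, where $t\in R$ belongs to a separating transcendence basis of $K/k$.

Apply (F2) over $\operatorname{Frac}O$ and clear denominators. We obtain $x_1,\dots,x_n\in R$, with $n\ge1$, and $a_0\in O^\bullet$ such that $R[1/a_0]$ is finite over the polynomial ring
$$P=O[1/a_0][x_1,\dots,x_n],$$
and $K$ is separable over $L=\operatorname{Frac}P$. Let $\widetilde P$ be the integral closure of $P$ in $K$. Choose a multiple $a\in R^\bullet$ of $a_0$ with $R[1/a]=\widetilde P[1/a]$. For a prime element $\pi$ of $P$, the norm from $K$ to $L$ satisfies
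$$v_\pi(\operatorname{Nm}y)=\sum_{\mathfrak q\mid\pi}[\kappa(\mathfrak q):\kappa(\pi)]\,v_{\mathfrak q}(y).\tag{1}$$
Here $\mathfrak q$ runs over the primes of $\widetilde P$ above $\pi P$, and $\kappa$ denotes the residue field.

By coset avoidance, choose $y_1\in y_0+fR$ outside the finitely many $\mathfrak q$ above prime factors of $\operatorname{Nm}f$. By (1), $\operatorname{Nm}y_1$ and $\operatorname{Nm}f$ have no common prime factor in $P$.

We can also arrange that $K=L(y_1/f)$. Indeed, take $w\in R^\bullet$ in all those $\mathfrak q$, and an $L$-basis $r_1,\dots,r_d\in R$ of $K$. We may add $fw\sum c_ir_i$ to $y_1$, for any $(c_i)\in O^d$. Each of the finitely many proper intermediate fields excludes at most a proper affine subspace of $L^d$. These subspaces cannot cover $O^d$, since $O$ is infinite.

Now $\operatorname{Nm}(y_1+fT)\in P[T]$ is primitive and irreducible over $L$. Up to a unit of $P$, it is therefore an irreducible element of $O[x_1,\dots,x_n][T]$. By (F3), there is $M\in O[x_1,\dots,x_n]\subseteq R$ such that the norm of $y=y_1+fM$ is prime in $P$ and has larger degree than $\operatorname{Nm}b$.

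By (1), the divisor of $y$ on $\widetilde P$ is a single prime, with multiplicity one, and this prime does not contain $b$. Since $\widetilde P$ is normal, $y$ is prime in $\widetilde P[1/b]=R[1/b]$. ∎

**Lemma 4.2 (congruences detect powers).** *There is an unbounded set $\Lambda$ of positive integers with the following property. If $B=R[1/b]$ is normal, $H=B^\times$ and $\ell\in\Lambda$, then some product $I$ of maximal ideals of $B$ satisfies*
$$H\cap(1+I)\subseteq CH^\ell.$$

*Proof.* *Type (a).* Let $\Lambda$ be the set of primes different from the characteristic. The group $H/H^\ell$ is finite. Let $g$ represent a nontrivial class. By normality, $g$ is not an $\ell$-th power in $K$, so $T^\ell-g$ is irreducible and separable. Its Galois group is transitive on the roots, and hence has an element fixing no root. By (F4), applied over $B[1/\ell]$, there is a maximal ideal of $B$ modulo which $g$ is not an $\ell$-th power. Let $I$ be the product of one such ideal for each nontrivial class.

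For types (b) and (c), choose a maximal ideal $\mathfrak m$ with $B_{\mathfrak m}$ regular, and put $H_N=H\cap(1+\mathfrak m^N)$.

*Characteristic zero.* The group $H_1$ is finitely generated, since $H_1\cap C=1$. Each $H_N/H_{N+1}$ embeds in $\mathfrak m^N/\mathfrak m^{N+1}$ and so is torsion-free. The chain $(H_N)$ therefore stabilizes once the ranks do. Its intersection is trivial, so $H_N=1$ for large $N$. Any unbounded $\Lambda$ works.

*Characteristic $p$.* Since $k$ is perfect, $C=C^p$, and $H/H^p$ is finite. A representative $g$ of a nontrivial class is not in $K^p$. So some derivation $\partial$ of $K$ has $\partial g\ne0$, and after scaling we may assume $\partial B\subseteq B$. The nonzero element $\partial g/g\in B$ is the same for all representatives of the class. It lies in $\mathfrak m^{N-1}$ if the class meets $H_N$. Hence $H_N\subseteq H^p$ for some $N$.

The $\mathfrak m$-adic order is a valuation, because $B_{\mathfrak m}$ is regular. Thus $g^p\in H_{pM}$ implies $g\in H_M$. By induction, $H_{p^{j-1}N}\subseteq H^{p^j}$ for all $j\geq 1$. Take $\Lambda=\{p^j:j\ge1\}$. ∎

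**Proposition 4.3.** *Let $D\subseteq G(R)$ be a subspace with finite complement, let $\Phi:D\to R^\bullet$ be a map, and let $b\in R^\bullet$. Suppose that for every $y\in D$:*

1. *$V(\Phi(y))\subseteq V(by)$;*
2. *there is $w\in R^\bullet$ such that, for every maximal ideal $\mathfrak m\not\ni w$ and every $N$, the map $\Phi$ is constant modulo $\mathfrak m^N$ on some neighbourhood of $y$.*

*Then there are $c\in K^\times$ and $e\in\mathbb Z$ with $\Phi(y)=cy^e$ for all $y\in D$.*

*Proof.* Replace $b$ by a multiple to which Lemma 4.1 applies. Put $B=R[1/b]$ and $\Gamma=B^\times$. We always take the element $w$ of hypothesis (2) to be a multiple of $by$. Let
$$Y=\{y\in D: v_{\mathfrak p}(y)=1\text{ for some height-one prime }\mathfrak p\text{ of }B\}.$$

*Step 1: $Y$ is dense and connected.* Density follows from Lemma 4.1, since finite sets are closed and nowhere dense. The set $Y$ also meets every nonzero ideal of $R$. Indeed, given $f\ne0$, one of the infinitely many height-one primes $\mathfrak p$ of $B$ does not contain $f$, and infinitely many elements of $fR$ have valuation $1$ at $\mathfrak p$.

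Since $Y$ is dense, $\overline{U\cap Y}=\overline U$ for every open $U$. By (C1), the closures of two nonempty relatively open subsets of $Y$ both contain $I^\bullet$ for some nonzero ideal $I$. They therefore meet in $Y$, so $Y$ is connected.

*Step 2: a relation at each point of $Y$.* Fix $y\in Y$, with $v_{\mathfrak p}(y)=1$, and put $H=R[1/w]^\times$. This group contains $\Gamma$ and $y$, and it contains $\Phi(y)$ by hypothesis (1).

The finitely generated group $H/\Gamma y^{\mathbb Z}$ is torsion-free. Indeed, if $g^j=\gamma y^e$ with $\gamma\in\Gamma$ and $j\ge1$, then
$$e=jv_{\mathfrak p}(g),\qquad \gamma=\bigl(gy^{-v_{\mathfrak p}(g)}\bigr)^j,\qquad gy^{-v_{\mathfrak p}(g)}\in\Gamma.\tag{2}$$
The last assertion uses the normality of $B$.

Fix $\ell\in\Lambda$, and take the ideal $I$ given by Lemma 4.2 for $R[1/w]$. Since $R$ is Jacobson, $I$ is extended from a product of maximal ideals of $R$ not containing $w$. So $y$ has a neighbourhood $U_\ell$ in $D$ on which $z\equiv y$ and $\Phi(z)\equiv\Phi(y)$ modulo $I$. For $\gamma\in\Gamma$ and $e\in\mathbb Z$, it follows that
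$$z\in U_\ell,\quad\Phi(z)=\gamma z^e\quad\Longrightarrow\quad\Phi(y)\in\gamma y^e\,CH^\ell.\tag{3}$$

Choose $z\in U_\ell$ that is prime in $B$. Hypothesis (1) gives $\Phi(z)\in B[1/z]^\times=\Gamma z^{\mathbb Z}$. By (3), the class of $\Phi(y)$ in the free abelian group $H/\Gamma y^{\mathbb Z}$ is divisible by $\ell$. Since $\Lambda$ is unbounded, this class is trivial. Hence
$$\Phi(y)=\gamma(y)\,y^{e(y)}\qquad(y\in Y),$$
with uniquely determined $\gamma(y)\in\Gamma$ and $e(y)\in\mathbb Z$.

*Step 3: the relation is constant.* For $z\in U_\ell\cap Y$, (3) gives
$$\gamma(y)\gamma(z)^{-1}y^{e(y)-e(z)}\in CH^\ell.$$
By (2), $e(y)\equiv e(z)\pmod\ell$ and $\gamma(y)\gamma(z)^{-1}\in C\Gamma^\ell$. Thus $e\bmod\ell$ and $\gamma\bmod C\Gamma^\ell$ are locally constant on $Y$, and hence constant.

Now let $\ell$ vary. Since $\Gamma/C$ is free, both $e$ and $\gamma\bmod C$ are constant. So $\Phi(y)=\zeta(y)cy^e$ on $Y$, with $c\in\Gamma$ and $\zeta(y)\in C$.

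For each $y\in Y$, choose a maximal ideal $\mathfrak m\not\ni w$ modulo which reduction is injective on $C$. This is possible because $C$ is either finite or the multiplicative group of a subfield of $B$. Hypothesis (2) then shows that $\zeta$ is locally constant, hence constant. Absorb it into $c$.

*Step 4: extension to $D$.* Let $y\in D$, and let $\mathfrak m\not\ni w$ be maximal. Taking $z\in Y$ sufficiently near $y$ gives
$$\Phi(y)\equiv\Phi(z)=cz^e\equiv cy^e\pmod{\mathfrak mR[1/w]}.$$
The Jacobson radical of $R[1/w]$ is zero, so $\Phi(y)=cy^e$. ∎

## 5. Proof of Theorem B

Let $h:G(A)\to G(R)$ be a homeomorphism. By Proposition 3.2, $\rho(h(1))=R^\bullet$, so $h(1)$ is a unit. Dividing by it, we may assume $h(1)=1$. Set $h(0)=0$. We show that $h$ is a ring isomorphism.

We twice use the following observation. For any $c\in K^\times$ there is a discrete valuation $v$ of $K$ that is nonnegative on $R$, takes the value $1$ on some element of $R$, and has $v(c)=0$. All but finitely many height-one primes of a normal localization $R[1/b]$ provide one.

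### Step 1: $h$ is multiplicative

For $a\in A^\bullet$, consider the continuous map
$$\Phi_a:G(R)\to G(R),\qquad\Phi_a(y)=h\bigl(a\,h^{-1}(y)\bigr).$$
Since $\rho(ax)=\rho(a)\cap\rho(x)$, Proposition 3.2 gives $V(\Phi_a(y))=V(h(a)y)$. So Proposition 4.3 applies, with $b=h(a)$ and $w=h(a)y$. Evaluating at $y=1$ identifies the constant, and we get
$$h(ax)=h(a)h(x)^{e_a}\qquad(x\in A^\bullet).$$
By symmetry, $h(a)h(x)^{e_a}=h(x)h(a)^{e_x}$. Choose $v$ and $x$ with $v(h(a))=0$ and $v(h(x))=1$. Applying $v$ gives $e_a=1$.

### Step 2: maximal ideals and adic topologies

**Lemma 5.1.** *The map $\mathfrak m\mapsto h(\mathfrak m)$ is a bijection $\operatorname{Max}A\to\operatorname{Max}R$. For $\mathfrak n=h(\mathfrak m)$, the map $h:A\setminus\mathfrak m\to R\setminus\mathfrak n$ is a homeomorphism for the adic topologies. Moreover, if $r\ge2$ and $I$ is a nonzero ideal with $h(1+I)\subseteq1+\mathfrak n^r$, then*
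$$x,y\notin\mathfrak m,\quad x\equiv y\pmod I\quad\Longrightarrow\quad h(x)\equiv h(y)\pmod{\mathfrak n^r}.\tag{4}$$

*Proof.* We use only that $h$ is a multiplicative homeomorphism and that both domains are admissible. So every assertion also applies to $h^{-1}$.

Fix $\mathfrak n\in\operatorname{Max}R$ and $r\ge2$. Put $\chi(x)=h(x)\bmod\mathfrak n^r$ and $\Sigma=h^{-1}(R\setminus\mathfrak n)$. Call a nonzero ideal $I$ a *modulus* if $\chi=1$ on $1+I$. Moduli are proper ideals.

*(i) An element $x$ lies in $\Sigma$ if and only if it is comaximal with some modulus $J$. In that case $\chi$ is constant on $x+J$, for every such $J$.*

If $x\in\Sigma$, continuity gives a nonzero proper ideal $J$, comaximal with $x$, such that $\chi$ is constant on $x+J$. Since $x(1+J)\subseteq x+J$, this ideal is a modulus. Conversely, suppose $xx'\in1+J$ for a modulus $J$. Then $\chi(z)\chi(x')=1$ for all $z\in x+J$.

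*(ii) If $I$ is a modulus and $x,y\in\Sigma$ are congruent modulo $I$, then $\chi(x)=\chi(y)$.*

Choose a modulus $J$ comaximal with $xy$, and choose $y'$ with $yy'\equiv1\pmod J$. Then $u=1+(x-y)y'$ lies in $1+I$, and $uy\equiv x\pmod J$. By (i), $\chi(x)=\chi(uy)=\chi(y)$.

*(iii) The sum of two moduli $I,J$ is a modulus.*

Let $i\in I$ and $j\in J$. If $1+i+j\in\Sigma$, then (ii) gives $\chi(1+i+j)=\chi(1+i)=1$. So the open set $h((1+I+J)^\bullet)$ lies in $\mathfrak n\cup(1+\mathfrak n^r)$. An open set containing a point of $\mathfrak n$ meets every class modulo $\mathfrak n^r$, and some invertible class differs from $1$ because $r\ge2$. Hence this open set lies in $1+\mathfrak n^r$. In particular $I+J\ne A$, and $I+J$ is a modulus.

Since $A$ is Noetherian, there is a largest modulus $J$. By (i),
$$h^{-1}(\mathfrak n)=\bigcup_{\mathfrak m\supseteq J}\mathfrak m,$$
a nonempty union of maximal ideals. Take any $\mathfrak m$ in this union. By the same argument for $h^{-1}$, the set $h(\mathfrak m)$ is a nonempty union of maximal ideals. It is contained in $\mathfrak n$, so it equals $\mathfrak n$.

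Thus $\mathfrak m=h^{-1}(\mathfrak n)$ is the only maximal ideal containing $J$. As $A$ is Noetherian and Jacobson, $J$ contains a power of $\mathfrak m$. Now (ii) gives (4) and adic continuity. The remaining assertions follow by symmetry. ∎

### Step 3: $h(1+\mathfrak m)\subseteq1+\mathfrak n$ whenever $\mathfrak n=h(\mathfrak m)$

*Suppose $R/\mathfrak n$ has characteristic $p>0$.* By adic continuity, some $u_0\in1+\mathfrak m$ with $u_0\ne1$ has $h(u_0)\in1+\mathfrak n$. Then $h(u_0)^{p^i}\to1$ in the $\mathfrak n$-adic topology, so $u_0^{p^i}\to1$ in the $\mathfrak m$-adic topology. If $p\notin\mathfrak m$, all the quotients $(u_0^{p^i}-1)/(u_0-1)$ are units of $A_{\mathfrak m}$. This forces $u_0-1\in\bigcap_N\mathfrak m^N=0$, a contradiction. So $p\in\mathfrak m$.

It follows that every $u\in1+\mathfrak m$ satisfies $u^{p^i}\to1$. Hence $h(u)^{p^i}\equiv1\pmod{\mathfrak n}$ for large $i$, and so $h(u)\equiv1\pmod{\mathfrak n}$.

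This argument also applies to $h^{-1}$. Thus corresponding residue fields always have the same characteristic.

*Suppose $R/\mathfrak n$ has characteristic zero.* Then $R$ is of type (b) or (c) and contains $\mathbb Q$. All residue fields of $A$ have characteristic zero, so $\mathbb Q\subseteq A$. For any $z\in A$ and $\ell,N\ge1$, truncating the binomial series gives
$$\omega\in1+zA\quad\text{with}\quad\omega^\ell\equiv1+z\pmod{z^NA}.\tag{5}$$
Fix $x\in\mathfrak m^\bullet$.

In case (c), adic continuity and (5) show that $h(1+x)$ is a nonzero $\ell$-th power in the number field $R/\mathfrak n$, for every $\ell$. Such an element is a unit of the ring of integers, and it equals $1$ by the unit theorem.

In case (b), note first that $h$ induces an inclusion-preserving bijection between prime ideals. This is because it preserves intersections of maximal ideals and is multiplicative. Let $\mathfrak p\subseteq\mathfrak m$ be a minimal prime of $xA$, and put $\mathfrak q=h(\mathfrak p)$. Both primes have height one.

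*We claim that for every $z\in\mathfrak p$, the class of $h(1+z)$ in $R/\mathfrak q$ is algebraic over $k$.* Continuity at $1$ gives a nonzero ideal $I$ with $h(1+I)\subseteq1+\mathfrak q^2$. Since $\dim A_{\mathfrak p}=1$, there are $s\notin\mathfrak p$ and $N$ with $sz^N\in I$. For any $\ell$, take $\omega$ as in (5). Then
$$s(1+z)\equiv s\omega^\ell\pmod I.$$
Let $\mathfrak m'\supseteq\mathfrak p$ be a maximal ideal not containing $s$. Applying (4) and cancelling $h(s)$ gives $h(1+z)\equiv h(\omega)^\ell\pmod{h(\mathfrak m')}$. The intersection of these ideals $h(\mathfrak m')$ is $\mathfrak q$. So $h(1+z)$ is a nonzero $\ell$-th power in $\operatorname{Frac}(R/\mathfrak q)$ for every $\ell$. An element of this function field that is transcendental over $k$ has nonzero value under some discrete valuation. This proves the claim.

Since $\dim R/\mathfrak q\ge1$, there is a maximal ideal $\mathfrak m'\supseteq\mathfrak p$ different from $\mathfrak m$. Choose $\varepsilon\in\mathfrak m'^M$ with $\varepsilon\equiv1\pmod{\mathfrak m^M}$, and put $z=\varepsilon x\in\mathfrak p$. For large $M$, adic continuity gives
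$$h(1+z)\equiv h(1+x)\pmod{\mathfrak n},\qquad h(1+z)\equiv1\pmod{h(\mathfrak m')}.$$
Thus $h(1+z)-1$ is a nonunit of the domain $R/\mathfrak q$, and it is algebraic over $k$. It must be zero in $R/\mathfrak q$. Since $\mathfrak q\subseteq\mathfrak n$, we conclude that $h(1+x)\equiv1\pmod{\mathfrak n}$.

### Step 4: $h$ is additive

A domain has at most one element of multiplicative order two, so $h(-1)=-1$. Therefore
$$\Psi(y)=h\bigl(h^{-1}(1+y)-1\bigr)$$
defines a permutation of $D=R\setminus\{0,-1\}$. We check the hypotheses of Proposition 4.3.

Suppose $\Psi(y)\in\mathfrak n=h(\mathfrak m)$. Then $h^{-1}(1+y)\in1+\mathfrak m$, so $y\in\mathfrak n$ by Step 3. This gives hypothesis (1), with $b=1$.

Suppose $\mathfrak n$ does not contain $w=y(1+y)\Psi(y)$. By Lemma 5.1, $\Psi$ is $\mathfrak n$-adically continuous at $y$. The cosets $y+\mathfrak n^N$ are Golomb neighbourhoods of $y$, so hypothesis (2) holds.

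Hence $\Psi(y)=cy^e$. Choose $v$ with $v(c)=0$. By surjectivity, some $y\in D$ has $v(\Psi(y))=1$. Then $e\,v(y)=1$ and $v(y)\ge0$, so $e=1$. Putting $d=c^{-1}$, we obtain
$$h(1+x)=1+d\,h(x)\qquad(x\in A\setminus\{0,-1\}).$$
Apply $h$ to $(1+x)(1-x)=1-x^2$, where $x$ is a nonzero nonunit. This gives $1-d^2h(x)^2=1-d\,h(x)^2$, so $d=1$. Including the trivial cases $x=0,-1$, we have
$$h(1+x)=1+h(x)\qquad(x\in A).\tag{6}$$

Finally, let $\mathfrak n=h(\mathfrak m)$. Then $x\equiv y\pmod{\mathfrak m}$ implies $h(x)\equiv h(y)\pmod{\mathfrak n}$. This is clear if $x\in\mathfrak m$. Otherwise, multiply $x$ and $y$ by a common inverse modulo $\mathfrak m$ and use Step 3.

So $h$ induces a multiplicative map of fields $\bar h:A/\mathfrak m\to R/\mathfrak n$ satisfying (6). For $\beta\ne0$,
$$\bar h(\alpha+\beta)=\bar h(\beta)\,\bar h(1+\alpha/\beta)=\bar h(\alpha)+\bar h(\beta).$$
Thus, for all $x,y\in A$, the element $h(x+y)-h(x)-h(y)$ lies in every maximal ideal of $R$, and so it is zero. The bijection $h$ is therefore a ring isomorphism. ∎
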